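\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the stability of planar randomly switched systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a two-state Markov chain switch a planar linear system between two
Hurwitz matrices whose average has a positive eigenvalue $\lambda_+$.
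Benaïm, Le Borgne, Malrieu and Zitt showed that the solution has a
deterministic exponential growth rate, negative for slow switching and
positive for fast switching. We give a short self-contained proof, by
applying one identity for the generator of the angular process to two
explicit functions. The proof also shows that the growth rate is
$\lambda_++O(1/\beta)$ as the switching rate $\beta$ tends to infinity.
\end{abstract}

{\footnotesize
\noindent\textbf{AMS-MSC.} 60J25; 93E15; 37H15
}

\section{Introduction}

Random switching between two stable linear systems can produce an unstable
one. In the plane this is the content of a theorem of Benaïm, Le Borgne,
Malrieu and Zitt~\cite{BLMZ}, which followed the study of deterministic
switching in~\cite{BBM}. The purpose of this note is to give a simpler
proof of that theorem.

Fix two real $2\times2$ matrices $A_0$ and $A_1$ that are Hurwitz, meaning
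that their spectra lie in the open left half-plane. We work under the
hypothesis of~\cite{BLMZ}.

\begin{ass}\label{ass}
For some $\lambda\in(0,1)$, the eigenvalues of
$A_\lambda=(1-\lambda)A_0+\lambda A_1$ are $\lambda_+>0$ and
$-\lambda_-<0$.
\end{ass}

\begin{xpl}[from \cite{BLMZ}]
Take $A_0=\left(\begin{smallmatrix}-1&2b\\0&-1\end{smallmatrix}\right)$
with $b>1$, and let $A_1$ be its transpose. The assumption holds with
$\lambda=1/2$ and $\lambda_+=b-1$.
\end{xpl}

Given $\beta>0$, let ${(I_t)}_{t\geq0}$ be the right-continuous Markov
chain that jumps from $0$ to $1$ at rate $\beta\lambda$ and from $1$ to $0$
at rate $\beta(1-\lambda)$. Equivalently, at the times of a Poisson process
${(N_t)}_{t\geq0}$ of intensity $\beta$, the value of $I$ is drawn afresh
from $(1-\lambda)\delta_0+\lambda\delta_1$. Let $X$ be the solution of
\[
\dot X_t=A_{I_t}X_t .
\]

\begin{thm}\label{thm}
Suppose that Assumption~\ref{ass} holds. For each $\beta>0$ there is a real
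number $\chi(\beta)$ such that, for every law of $(X_0,I_0)$ with
$\dP(X_0=0)=0$,
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\frac1t\log\|X_t\|=\chi(\beta)\quad\text{almost surely.}
\end{equation}
There are constants $0<\beta_1\leq\beta_2<\infty$ with the following
properties:
\begin{itemize}
\item for $\beta<\beta_1$, one has $\chi(\beta)<0$, and so $\|X_t\|\to0$
almost surely;
\item for $\beta>\beta_2$, one has $\chi(\beta)>0$, and so
$\|X_t\|\to\infty$ almost surely.
\end{itemize}
In addition, $\chi(\beta)=\lambda_++O(1/\beta)$ as $\beta\to\infty$.
\end{thm}

Apart from its last sentence, this is the main theorem of~\cite{BLMZ}.
Two points need work. The limit \eqref{eq:limit} must be the same from
every starting point, and for large $\beta$ the angle of $X$ must not linger
near the contracting direction of $A_\lambda$. In~\cite{BLMZ} the first
point is handled by sorting the angular vector fields into six
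configurations and identifying the recurrent classes. The second is handled
by a family of perturbed Lyapunov functions, each estimated on three
regions of the circle.

\begin{rem}
Later work treats these points in other settings. Benaïm and
Strickler~\cite[Section~2.3]{BS} deduce uniqueness of the average growth
rate from general theorems on accessibility and bracket conditions. For
matrices with nonnegative off-diagonal entries and irreducible average,
they also identify the fast-switching limit~\cite[Corollary~2.15]{BS}, and
Monmarché and Strickler~\cite{MS} obtain a full expansion in $1/\beta$. In
that case an invariant cone removes the second difficulty. See \cite{CMMS}
for a convergence result under a different additional hypothesis. For
nonlinear systems, Du, Hening, Nguyen and Yin~\cite{DHNY} exclude mass at
unstable equilibria through exit time and large deviation estimates.
\end{rem}

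We keep from~\cite{BLMZ} the polar decomposition, which goes back to
Khasminskii~\cite{Kh}, and the use of a perturbed test function, a classical
method~\cite{Ku,APW}. We also keep its key observation that a second
derivative of the test function measures the repulsion from the contracting
direction. The simplification comes from working in the eigenbasis of
$A_\lambda$, with angles taken modulo $\pi$, and from two explicit choices
in the identity~\eqref{eq:key} below. The first shows that the angular
process reaches one fixed state in bounded mean time, with no case analysis.
The second, a multiple of $\sin^4\theta$, reduces the fast-switching
estimate to completing a square. The only probabilistic tools are Dynkin's
formula, the strong Markov property and the strong law of large numbers.

\section{Proof of the theorem}

Slow switching is dealt with in Section~\ref{sec:slow}.
Sections~\ref{sec:polar} and~\ref{sec:identity} set up the angular process,
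and Section~\ref{sec:regen} proves \eqref{eq:limit}. The theorem is
completed in Section~\ref{sec:fast}, up to one estimate, which is
established in Section~\ref{sec:conc}.

\subsection{Slow switching: decay}\label{sec:slow}

Here we use the argument of Lawley, Mattingly and
Reed~\cite[Theorem~2.3]{LMR}. Choose $K>1$ and $\alpha>0$ such that
$\|e^{tA_i}\|\leq Ke^{-\alpha t}$ for $t\geq0$ and $i=0,1$. Then
$\|X_t\|\leq K^{N_t+1}e^{-\alpha t}\|X_0\|$. Since $N_t/t\to\beta$ almost
surely,
\begin{equation}\label{eq:slow}
\limsup_{t\to\infty}\frac1t\log\|X_t\|\leq\beta\log K-\alpha ,
\end{equation}
which is negative for $\beta<\beta_1:=\alpha/\log K$.

\subsection{Polar coordinates in the eigenbasis}\label{sec:polar}

A linear change of coordinates alters $\log\|X_t\|$ by a bounded amount, so
we may assume that $A_\lambda=\mathrm{diag}(\lambda_+,-\lambda_-)$. Put
$\gamma=\lambda_++\lambda_-$ and $e_\theta=(\cos\theta,\sin\theta)$, and
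write $X_t=\|X_t\|e_{\Theta_t}$ with $\Theta$ real and continuous. With
\[
d(\theta,i)=\langle A_ie_\theta,e_{\theta+\pi/2}\rangle
\quad\text{and}\quad
\cA(\theta,i)=\langle A_ie_\theta,e_\theta\rangle ,
\]
the equation for $X$ becomes
\begin{equation}\label{eq:polar}
\dot\Theta_t=d(\Theta_t,I_t),\qquad
\log\|X_t\|=\log\|X_0\|+\int_0^t\cA(\Theta_r,I_r)\,\mathrm{d}r .
\end{equation}
For a function $h(\theta,i)$, let $h'$ be its derivative in $\theta$, and let
$\bar h(\theta)=(1-\lambda)h(\theta,0)+\lambda h(\theta,1)$. Since
$A_\lambda$ is diagonal,
\begin{equation}\label{eq:mean}
\bar d(\theta)=-\gamma\sin\theta\cos\theta,\qquad
\bar\cA(\theta)=\lambda_+-\gamma\sin^2\theta .
\end{equation}
As noticed in~\cite{BLMZ}, the functions $d$ and $\bar d$ have no common
zero:
\begin{equation}\label{eq:nondeg}
d(\theta,i)\neq0\quad\text{for }\theta\in\tfrac\pi2\dZ\text{ and }i=0,1 .
\end{equation}
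Indeed, these values are, up to sign, the off-diagonal entries of $A_i$. If
one of them vanished, so would the same entry of $A_{1-i}$, because
$A_\lambda$ is diagonal. Both matrices would then be triangular and Hurwitz,
so all their diagonal entries would be negative. This contradicts
$\lambda_+>0$.

\subsection{An identity for the angular process}\label{sec:identity}

The pair $(\Theta,I)$ is a strong Markov process with generator
\[
Lh=d\,h'+\beta(\bar h-h).
\]
Dynkin's formula states that, for $h$ of class $\mathcal C^1$ in $\theta$
and any bounded stopping time $S$,
\[
\dE_{\theta,i}\,h(\Theta_S,I_S)-h(\theta,i)
=\dE_{\theta,i}\int_0^S Lh(\Theta_r,I_r)\,\mathrm{d}r .
\]
No growth condition on $h$ is needed, since $\Theta$ has bounded speed.

Let $f$ be a smooth function of $\theta$ alone. Then $Lf=d\,f'$ and
$L(d\,f')=d\,(d\,f')'+\beta(\bar d-d)f'$. Hence the function
$f_\beta=\beta f+d\,f'$ satisfies
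\begin{equation}\label{eq:key}
Lf_\beta=\beta\,\bar d\,f'+d^2f''+d\,d'f' .
\end{equation}

\subsection{The angular process regenerates}\label{sec:regen}

In this section $\beta>0$ is fixed. Since $d$ and $\cA$ are $\pi$-periodic,
we can view them as functions on the compact space
$E=(\dR/\pi\dZ)\times\{0,1\}$, on which $Z_t=(\Theta_t\bmod\pi,\,I_t)$ is a
strong Markov process. Set
\[
z_*=(0,1)\in E\quad\text{and}\quad\sigma=\inf\{t>0:Z_t=z_*\}.
\]

\begin{lem}\label{lem:return}
From any starting point $z\in E$, one has $\sigma>0$ almost surely and
$\dE_z\sigma<\infty$.
\end{lem}

\begin{proof}
We have $d(0,i)\neq0$, and $I$ jumps finitely often in bounded time. So
$\Theta$ visits $\pi\dZ$ finitely often in bounded time, and in particular
$\sigma>0$. Let $\tau_1<\tau_2<\cdots$ be the positive times of these
visits, and let $\tau_0=0$.

We first bound $\dE_z\tau_1$. Put $u=\theta-\pi/2$ and apply \eqref{eq:key}
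to $f=e^{ku^2/2}/k$, where $k>0$:
\[
Lf_\beta=e^{ku^2/2}B_k,\qquad
B_k=\beta u\bar d+d^2+u\,d\,d'+k\,u^2d^2 .
\]
At each point of $D=[0,\pi]\times\{0,1\}$, $B_k$ is positive for large $k$.
This is clear if $ud\neq0$. If $ud=0$, then $B_k=\beta u\bar d+d^2$; by
\eqref{eq:mean} the first term is positive unless
$\theta\in\{0,\pi/2,\pi\}$, and at those points it vanishes while $d^2>0$
by \eqref{eq:nondeg}. The open sets $\{B_k>0\}$ thus increase with $k$ and
cover the compact set $D$, so one of them contains $D$. (This is the
compactness argument familiar from Finsler's lemma.) Fix such a $k$, and let
$m=\min_DLf_\beta>0$.

Choose the representative $\Theta_0\in[0,\pi]$ so that $\Theta$ stays in
$[0,\pi]$ until time $\tau_1$. For a start in $\pi\dZ$, this means
$\Theta_0=0$ if $d(0,I_0)>0$ and $\Theta_0=\pi$ otherwise. Dynkin's formula
gives $m\,\dE_z(\tau_1\wedge t)\leq2\max_D|f_\beta|$ for all $t$. Hence
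\[
T:=\sup_{z\in E}\dE_z\tau_1<\infty .
\]

At each time $\tau_n$ with $n\geq1$, the process is at $z_*$ or at $(0,0)$.
Since $\bar d(0)=0$, \eqref{eq:nondeg} shows that $d(\cdot,0)$ and
$d(\cdot,1)$ are nonzero and of opposite signs on some interval
$[-\delta,\delta]$. Start from $(0,0)$. If $I$ jumps before $\Theta$ leaves
this interval and then stays at $1$ long enough, $\Theta$ turns back and
reaches $0$ while $I=1$. Therefore
$\eta:=\dP_{(0,0)}(Z_{\tau_1}=z_*)>0$. By the strong Markov property,
$\dP_z(\sigma>\tau_n)\leq(1-\eta)^{n-1}$ for $n\geq1$, and
\[
\dE_z\sigma
=\sum_{n\geq0}\dE_z\big[(\tau_{n+1}-\tau_n)\mathbf 1_{\{\sigma>\tau_n\}}\big]
\leq T\sum_{n\geq0}\dP_z(\sigma>\tau_n)\leq T\Big(1+\frac1\eta\Big).
\qedhere
\]
\end{proof}

After its first visit to $z_*$, the path of $Z$ therefore splits into
independent, identically distributed excursions, whose length has a finite
positive mean. Let $g\geq0$ be continuous on $E$. Apply the strong law of
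large numbers to the lengths of the excursions and to the integrals of $g$
along them, and bracket $t$ between two consecutive visits to $z_*$. From
every starting point, this gives
\begin{equation}\label{eq:lln}
\frac1t\int_0^tg(Z_r)\,\mathrm{d}r\xrightarrow[t\to\infty]{a.s.}
\mu_\beta(g):=\frac{1}{\dE_{z_*}\sigma}\,
\dE_{z_*}\!\int_0^\sigma g(Z_r)\,\mathrm{d}r .
\end{equation}
This formula defines a probability measure $\mu_\beta$ on $E$, and
\eqref{eq:lln} extends to all continuous $g$ by adding a constant. Taking
$g=\cA$, using \eqref{eq:polar} and conditioning on $(X_0,I_0)$, we obtain
\eqref{eq:limit} with
\[
\chi(\beta)=\mu_\beta(\cA).
\]
Moreover, for any smooth $h$ on $E$, bounded convergence in \eqref{eq:lln}
and Dynkin's formula yield
\begin{equation}\label{eq:inv}
\mu_\beta(Lh)=\lim_{t\to\infty}\frac{\dE_zh(Z_t)-h(z)}{t}=0 .
\end{equation}

\subsection{Fast switching: growth}\label{sec:fast}

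Take $h=\cA$ in \eqref{eq:inv}. This gives
$\mu_\beta(\cA)=\mu_\beta(\bar\cA)+\mu_\beta(d\,\cA')/\beta$, that is, by
\eqref{eq:mean},
\begin{equation}\label{eq:chi}
\chi(\beta)=\lambda_+-\gamma\,\mu_\beta(\sin^2\theta)
+\frac1\beta\,\mu_\beta(d\,\cA').
\end{equation}
The function $d\,\cA'$ is bounded and does not depend on $\beta$, so the
last term is $O(1/\beta)$. The middle term is controlled by the next lemma.

\begin{lem}\label{lem:conc}
There is a constant $C_0$ such that
$\mu_\beta(\sin^2\theta)\leq C_0/\beta$ for all $\beta>0$.
\end{lem}

Granting the lemma, \eqref{eq:chi} shows that
$\chi(\beta)=\lambda_++O(1/\beta)$. In particular $\chi(\beta)>0$ for all
$\beta$ beyond some $\beta_2\geq\beta_1$. By \eqref{eq:slow},
$\chi(\beta)<0$ for $\beta<\beta_1$. This proves Theorem~\ref{thm}.

\subsection{The angle concentrates near the expanding direction}
\label{sec:conc}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
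Write $s=\sin\theta$ and $c=\cos\theta$, and take $f=-s^4/4$. Then
$f'=-s^3c$ and $f''=s^2(s^2-3c^2)$, so \eqref{eq:key} and \eqref{eq:mean}
give
\[
Lf_\beta=\beta\gamma\,s^4c^2+s^2w,
\qquad\text{where}\quad w=d^2(s^2-3c^2)-d\,d'sc .
\]
The function $w$ is smooth and $\pi$-periodic, and it does not depend on
$\beta$. By \eqref{eq:nondeg},
\[
\kappa:=\min_iw(\pi/2,i)=\min_id(\pi/2,i)^2>0 .
\]
Since $w$ is Lipschitz and $|\theta-\pi/2|\leq\frac\pi2|c|$ on $[0,\pi]$,
we have $w\geq\kappa-C|c|$ for some constant $C$ independent of $\beta$.
Setting $y=s^2|c|$, we get
\[
Lf_\beta\geq\kappa s^2+\beta\gamma y^2-Cy
\geq\kappa s^2-\frac{C^2}{4\beta\gamma}.
\]
As $f_\beta$ is $\pi$-periodic, $\mu_\beta(Lf_\beta)=0$ by \eqref{eq:inv}.
Hence $\mu_\beta(s^2)\leq C^2/(4\kappa\gamma\beta)$.
\end{proof}

\begin{rem}
The fourth power is chosen for the following reason. The leading term
$\beta\bar df'$ of \eqref{eq:key} is nonnegative, but it vanishes in the two
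eigendirections, where only $d^2f''$ remains. The function $f$ is strictly
convex at the contracting direction $\pi/2$, which produces the gain
$\kappa$. It has $f''=0$ at the expanding direction $0$, so nothing is lost
there.
\end{rem}

\end{document}
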